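# Inflation, Exit and Late Acceleration of a Probe D3-Brane in Dyonic Type-0 Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a probe D3-brane with an induced curvature term in Type-0B backgrounds with unequal electric and magnetic five-form charges. We prove that the two-derivative bulk equations have smooth black-brane solutions in which the tachyon and the dilaton run and the tachyon mass squared stays positive. For nearly equal charges we find the tachyon profile with a uniform error bound. We derive the Friedmann equation from the brane action and show that a brane carrying crossed gauge fields expands through inflation, a radiation-like era and an unending late acceleration. In the probe limit the first two epochs can be arbitrarily long, and the ratio of the late to the early Hubble rate arbitrarily small. The late acceleration is caused by the bulk tachyon.

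## 1 Introduction

Type-0 string theory has a closed string tachyon which couples to the RR flux. In a D3-brane background this coupling shifts the tachyon mass and produces a condensate, which makes the dilaton run [1]. For purely electric flux, asymptotic solutions were found in the ultraviolet and in the infrared [2, 3], and flows between them were studied numerically [2, 4]. For equal electric and magnetic charges there is an exact $AdS_5\times S^5$ solution with vanishing tachyon, whose tachyon mode is stable at small enough radius [5]. For unequal charges, Bigazzi [6] obtained the leading infrared behaviour and the static force on a probe. We know of no earlier solution with unequal non-zero charges that covers the whole radial range.

A brane moving in such a background sees a cosmological evolution [7]. This was applied to Type-0 theory in [8, 9], using constant fields or separate asymptotic regions. Papantonopoulos, Pappa and Zamarias [10] described the motion by a geometrical tachyon [11] and added a curvature term on the brane. Their plots show early inflation, an exit and late acceleration.

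Four difficulties remain in [10].

- The bulk tachyon is given a hyperbolic tangent profile by hand, on a metric obtained for constant fields.
- The Friedmann equation is assumed to be the sum of a four-dimensional term and a mirage term.
- The brane moves towards the source branes, so that its induced scale factor decreases.
- Inflation takes place at $T=-1$, where the truncated couplings are not reliable. There the tachyon has $m_T^2L^2=-32$, below the Breitenlohner–Freedman bound $-4$. This is the origin of the oscillations seen in [4].

In this work we obtain the three-stage history without these difficulties. We keep the same bulk action, turn on both five-form charges, and prove that the required backgrounds exist. We then solve the equation of motion of an expanding brane on them, with errors controlled uniformly in time. The tachyon is small throughout, so only the known first terms of its couplings enter the leading results.

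Several ideas are taken from earlier work. The first integral for a brane with induced gravity belongs to the Regge–Teitelboim approach [12], and probes of this kind in holographic flows were studied in [13]. Davis, Vernon, Davis and Perkins [14] noticed that a term $(\rho a^4)^{-2}$ acts as a cosmological constant while radiation dominates an asymmetric brane. Our early epoch uses the same effect. That a brane whose charge exceeds its tension approaches de Sitter space underlies both [8] and the dark bubble scenario [15]. The new results are the backgrounds, their tachyon profile, and the complete history on them.

Section 2 constructs the backgrounds and sets up the probe. Section 3 adds the curvature term and follows the evolution of the brane-universe. Section 4 discusses the scope and the limits of the results.

## 2 A Probe D3-Brane in a Dyonic Background with a Bulk Tachyon Field

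In the Einstein frame, with $\alpha'=1$, the bulk action is [1, 5]

$$
S\propto\int d^{10}x\sqrt{-g}\Big[R-\tfrac12(\partial\Phi)^2-\tfrac14(\partial T)^2+W(T)e^{\Phi/2}-\frac{f(T)}{4\cdot5!}F_5^2\Big],\tag{2.1}
$$

$$
W=\tfrac12T^2+O(T^4),\qquad f=1+T+\tfrac12T^2+O(T^3).
$$

We allow any smooth functions with these expansions. We work on a compact interval $I$ around $T=0$ on which $f>0$, $f'>0$, and $W>0$ except at $T=0$.

Let $Q,P>0$ be the electric and magnetic charges, and take

$$
ds^2=e^{-\xi/2}\big(-e^{-6\beta}dt^2+e^{2\beta}d\vec x^{\,2}\big)+e^{\xi/2-5\eta}d\rho^2+e^{\xi/2-\eta}d\Omega_5^2 ,
$$

with all fields depending on $\rho$. The field equations follow from the Lagrangian

$$
\tfrac12\dot\Phi^2+\tfrac12\dot\xi^2-5\dot\eta^2+\tfrac14\dot T^2+12\dot\beta^2-\Big[We^{\Phi/2+\xi/2-5\eta}+20e^{-4\eta}-\Big(\frac{Q^2}{f}+P^2f\Big)e^{-2\xi}\Big],\tag{2.2}
$$

together with the condition that its energy vanishes. For $\beta=0$ this is the system of [5, 6]. The variable $\beta$ is cyclic, and we choose $\beta=\rho/4$.

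We now define

$$
\delta=\ln\frac QP,\qquad L^4=\tfrac12\sqrt{PQ},\qquad \kappa=\tfrac18L^2e^{\Phi/2},\qquad z=\frac1{1-e^{-2\rho}},
$$

$$
e^{\xi}=2\sqrt{PQ}\,e^{u}\sinh\rho,\qquad e^{2\eta}=4e^{v}\sinh\rho .
$$

Thus $8\kappa$ is the squared AdS radius in string units. After a constant rescaling of $t$ and $\vec x$ the metric is

$$
ds^2=a^2(-b\,dt^2+d\vec x^{\,2})+\frac{L^2e^{(u-5v)/2}}{16z(z-1)}dz^2+L^2e^{(u-v)/2}d\Omega_5^2,\qquad a^4=ze^{-u},\quad b=1-\frac1z.\tag{2.3}
$$

The operator $\sinh^2\!\rho\;\partial_\rho^2$ becomes $\mathcal D=\partial_z\,z(z-1)\,\partial_z$, and the equations are

$$
\begin{aligned}
\mathcal Du&=1-Ue^{-2u}-\sigma, &\qquad \mathcal DT&=U'e^{-2u}-\kappa W'e^{(u-5v)/2},\\
\mathcal Dv&=1-e^{-2v}-2\sigma, & \mathcal D\ln\kappa&=-\sigma/2,
\end{aligned}\tag{2.4}
$$

where

$$
U(T)=\cosh\big(\ln f(T)-\delta\big),\qquad \sigma=\tfrac14\kappa We^{(u-5v)/2}\ge0 .
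$$

We call a function $\varphi$ *regular* if $\varphi$ and $z(z-1)\varphi'$ are continuously differentiable on $[1,\infty)$. A regular solution of (2.4) satisfies the energy condition automatically. Indeed, as $\rho\to\infty$ we have $\dot\xi\to1$ and $\dot\eta\to\frac12$, while $\dot\Phi$, $\dot T$ and the potential tend to zero. The conserved energy is therefore $\frac12-\frac54+\frac34=0$.

### 2.1 Black D3-Branes with a Running Tachyon and Dilaton

We need two properties of $\mathcal D$. First, a regular solution of $\mathcal D\varphi=F$ obeys

$$
z\varphi'=\langle F\rangle\equiv\int_0^1F(z_s)\,ds,\qquad z_s=1+s(z-1),\qquad sz\le z_s\le z .\tag{2.5}
$$

Second, let $m(z)\ge m_0$ be continuous, with $0<m_0\le1$, and put $\theta=m_0/4$. Suppose that $F$ is continuous and $|F|\le\sum c_jz^j$, where $j\in\{-\frac12,0,\theta\}$ and $c_j\ge0$. Then $(m-\mathcal D)\varphi=F$ has exactly one regular solution that is $O(z^\theta)$, and

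$$
|\varphi|\le\frac4{m_0}\sum c_jz^j .\tag{2.6}
$$

To prove this, note that $\mathcal Dz^j=j(j+1)z^j-j^2z^{j-1}$. Hence $(m-\mathcal D)z^j\ge\frac14m_0z^j$ for $-\frac12\le j\le2\theta$. Subtract from $\pm\varphi$ the right side of (2.6) plus an arbitrarily small positive multiple of $z^{2\theta}$. The difference $h$ tends to $-\infty$ and satisfies $(m-\mathcal D)h<0$. At a maximum we have $\mathcal Dh\le0$, also at $z=1$, where $\mathcal Dh=h'$. So $h$ has no positive maximum, which gives (2.6) and uniqueness.

For existence, (2.5) is a Volterra equation with a regular solution for each value of $\varphi(1)$. The homogeneous solution with $\varphi(1)=1$ is increasing, so we can impose $\varphi(n)=0$ for any $n>1$. The bound (2.6) holds on $[1,n]$, and a subsequence converges as $n\to\infty$.

We return to (2.4). Let $T_0$ be the minimum of $U$, so that $f(T_0)=Q/P$, and let it lie in a fixed compact subset of the interior of $I$. We prescribe the horizon value $\kappa(1)=\kappa_h\in(0,1]$ and assume

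$$
m(\kappa)\equiv U''(T_0)-\kappa W''(T_0)\ge m_0\qquad\text{for }0\le\kappa\le\kappa_h .\tag{2.7}
$$

The small parameter is

$$
\epsilon=\kappa_h\big(W(T_0)+|W'(T_0)|\big).
$$

In this subsection, constants $c$ depend only on $f$, $W$, $m_0$ and the compact subset.

Put $\vartheta=T-T_0$, $Y=(u,v,\vartheta)$ and $\psi=\ln(\kappa_h/\kappa)$. Then (2.4) is equivalent to

$$
\begin{aligned}
(2-\mathcal D)u&=2u-1+Ue^{-2u}+\sigma,\\
(2-\mathcal D)v&=2v-1+e^{-2v}+2\sigma,\\
(m(\kappa)-\mathcal D)\vartheta&=m(\kappa)\vartheta-U'e^{-2u}+\kappa W'e^{(u-5v)/2},\\
\psi&=\tfrac12\int_1^z\langle\sigma\rangle\,\frac{dz}{z}.
\end{aligned}\tag{2.8}
$$

We use $U(T_0)=1$ and $U'(T_0)=0$ in a Taylor expansion about $Y=0$. For small $|Y|$ and $\psi\ge0$, it shows that $\sigma$ and the first three right sides are bounded by

$$
c\,\big(\epsilon\,\kappa/\kappa_h+|Y|^2\big),\tag{2.9}
$$

and that their derivatives with respect to $Y$ and $\psi$ are bounded by $c(\epsilon+|Y|)$.

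Consider the continuous pairs $(Y,\psi)$ with $|Y|\le r$ and $0\le\psi\le\ln z$. They form a complete metric space for the distance

$$
\sup_z\,z^{-\theta}\big(|\Delta Y|+|\Delta\psi|\big).
$$

Insert such a pair in the right sides of (2.8) and in $m(\kappa)$, and solve for a new pair $(\tilde Y,\tilde\psi)$. By (2.6) with $j=0$, and since $\sigma\ge0$,

$$
|\tilde Y|\le c(\epsilon+r^2),\qquad 0\le\tilde\psi\le c(\epsilon+r^2)\ln z .
$$

By (2.6) with $j=\theta$, the map multiplies distances by at most $c(\epsilon+r)$. Here the change of $m(\kappa)$ contributes a source $\tilde\vartheta\,\Delta m$ of size at most $c(\epsilon+r^2)|\Delta\psi|$, and the last line of (2.8) costs a factor $1/\theta$.

If we take first $r$ and then $\epsilon$ small, the map is a contraction of the space into itself. Its fixed point solves (2.4). Any regular solution with $\kappa(1)=\kappa_h$ and $|Y|\le r$ belongs to the space, so the solution is unique.

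From (2.6) and (2.9) we get $\sup|Y|\le c(\epsilon+r\sup|Y|)$, and so $Y=O(\epsilon)$. Repeated use of (2.5) shows that all fields are smooth up to $z=1$. This surface is therefore a regular horizon of (2.3).

On functions of $z$ we have $\nabla^2=16L^{-2}e^{-(u-5v)/2}\mathcal D$. The tachyon mass at fixed charges, metric and dilaton is thus

$$
m_T^2L^2=16\,m(\kappa)+O(\epsilon)>0 .\tag{2.10}
$$

For comparison, purely electric flux has $U\propto1/f$. With the quadratic $f$, the same formula gives $16\,U''/U=-32$ at $T=-1$ and weak coupling.

Now let $Q\ne P$, so that $U'(0)=-\sinh\delta\ne0$. Then $T$ cannot vanish on an interval, and $\kappa$ is strictly decreasing. Suppose that its limit were positive. Exchanging the integrations in (2.8) gives

$$
\psi(\infty)=\tfrac12\int_1^\infty\sigma\,\ln\frac z{z-1}\,dz\ \ge\ \tfrac12\int_1^\infty\sigma\,\frac{dz}z ,
$$

so $\int W(T)\,dz/z$ would converge. Since $zT'$ is bounded by (2.5), this forces $T\to0$. But then $\mathcal DT=U'(0)e^{-2u}+o(1)$. By (2.5), $zT'$ would keep one sign and stay away from zero, and $T$ would be unbounded. Hence $\kappa\to0$.

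Next, (2.6) with $j=0$ and $j=-\frac12$, together with (2.9), gives $\limsup|Y|\le c\,(\limsup|Y|)^2$. Hence $Y\to0$.

Finally, $z(1/\kappa)'=\langle\sigma\rangle/2\kappa$. The ratio $\kappa(z_s)/\kappa(z)$ is at most $s^{-c\epsilon}$, and it tends to one because $z\kappa'/\kappa\to0$. Dominated convergence gives $z(1/\kappa)'\to W(T_0)/8$. We have proved the following.

**Result 1.** *Assume (2.7), and let $\epsilon$ be small enough. Then (2.4) has exactly one regular solution on $1\le z<\infty$ with $\kappa(1)=\kappa_h$ and $|u|,|v|,|T-T_0|\le r$. It is smooth at the horizon, and its tachyon mass squared is positive everywhere. If $Q\ne P$, the dilaton decreases strictly, and as $z\to\infty$*

$$
u,v\to0,\qquad T\to T_0,\qquad \kappa\ln z\to 8/W(T_0).\tag{2.11}
$$

The hypotheses hold for any admissible ratio $Q/P$ when $\kappa_h$ is small. They also hold for any $\kappa_h<1$ when $Q/P$ is close to one.

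### 2.2 The Tachyon Profile for Nearly Equal Charges

From now on we fix $\kappa_h<1$ and take $\delta\ne0$ small. We write $F=O_1(h)$ if $|F|+z|F'|\le ch$ for all $z\ge1$, with $c$ independent of $\delta$.

Since $\ln f=T+O(T^3)$, we have $T_0=\delta+O(\delta^3)$, $m(\kappa)=1-\kappa+O(\delta^2)$ and $\epsilon=O(\delta)$. Result 1 applies, and $u$, $v$, $T$ are $O(\delta)$. The first two right sides of (2.8) and $\sigma$ are then $O(\delta^2)$. Hence $u,v=O(\delta^2)$, and by (2.5) the quantities $zu'$, $zv'$ and $z\kappa'/\kappa$ are also $O(\delta^2)$.

The tachyon equation becomes

$$
(1-\kappa-\mathcal D)T=\delta+O(\delta^3).
$$

The function $\delta/(1-\kappa)$ satisfies the same equation, because $\mathcal D$ applied to it is $O(\delta^3)$. By (2.6) the two differ by $O(\delta^3)$. It follows that $\mathcal DT$, and therefore $zT'$, is $O(\delta^3)$.

The average in (2.5) preserves bounds of the form $O_1(\delta^2)$, because

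$$
z\langle F\rangle'=\int_0^1\frac{sz}{z_s}\,z_sF'(z_s)\,ds .
$$

Applying this to (2.4), we find

$$
u,\ v,\ zu',\ z\Phi'=O_1(\delta^2).\tag{2.12}
$$

Lastly, $\sigma=\frac18\kappa\delta^2(1-\kappa)^{-2}(1+O(\delta^2))$ and $z\sigma'/\sigma=O(\delta^2)$. Thus $\langle\sigma\rangle=\sigma(1+O(\delta^2))$, and

$$
z\kappa'=-\frac{\delta^2\kappa^2}{16(1-\kappa)^2}\big(1+O(\delta^2)\big).
$$

Integrating, we arrive at the profile which replaces the ansatz of [10].

**Result 2.** *Uniformly from the horizon to infinity,*

$$
T=\frac{\delta}{1-\kappa}+O_1(\delta^3),\qquad
\frac1\kappa-\frac1{\kappa_h}+2\ln\frac{\kappa}{\kappa_h}-\kappa+\kappa_h=\frac{\delta^2}{16}\big(1+O(\delta^2)\big)\ln z .\tag{2.13}
$$

### 2.3 The Probe Brane and Its Geometrical Tachyon

An electric probe has the action [2, 16]

$$
S_{probe}=-\tau\int d^4x\,k(T)\sqrt{-\det(\hat g+e^{-\Phi/2}F)}+\tau\int\hat C_4,\qquad k=1+\tfrac14T+O(T^2).\tag{2.14}
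$$

In our coordinates the RR potential $C=C_{0123}$ of [6] obeys

$$
C'=e^{\delta/2-2u}/f(T).
$$

With this normalization the force vanishes in the self-dual extremal background. We choose $C(1)=C'(1)$. Integration by parts gives $C=zC'-\int_1^z zC''dz$, and $zC''=O(\delta^2)$. Therefore

$$
C/a^4=1+\tfrac12\delta-T+O_1(\delta^2).\tag{2.15}
$$

We consider radial motion. Without gauge fields, the variable defined by $dT_{geo}=\sqrt{g_{zz}/a^2b}\,dz$ brings the Lagrangian to the form $-V(1-\dot T_{geo}^2)^{1/2}+\tau C$, with $V=\tau ka^4\sqrt b$. As in [10], the bulk tachyon modifies the geometrical potential through $k$. Here $V$ vanishes exponentially as $T_{geo}\to-\infty$ at the horizon.

We also keep the world-volume gauge field, which was set to zero in [10]. For homogeneous configurations the magnetic field $\vec B$ and the electric displacement $\vec D$ are constant. A Legendre transformation in the electric field gives the Born–Infeld energy density $\tau\varrho$ in the frame of the brane, where

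$$
\varrho^2=k^2+\frac{e^{\Phi}\vec D^2+k^2e^{-\Phi}\vec B^2}{a^4}+\frac{|\vec D\times\vec B|^2}{a^8}.\tag{2.16}
$$

## 3 Coupling to Gravity and the Evolution of the Brane-Universe

We add to (2.14) the term $\frac12M^2\int\sqrt{-\hat g}\,\hat R$, with $M^{-2}=8\pi G$ and $\hat g$ the induced Einstein-frame metric. This metric is determined by the embedding $t(\lambda),z(\lambda)$, and it is a flat Robertson–Walker metric with scale factor $a$. Up to a total derivative, the Lagrangian per comoving volume is

$$
\mathcal L=-\frac{3M^2a\dot a^2}{n}-\tau na^3\varrho+\tau C\dot t,\qquad n^2=a^2b\,\dot t^2-g_{zz}\dot z^2 .
$$

The momentum conjugate to $t$ is a constant, which we call $-\tau E$. In proper time, $n=1$, we define

$$
H=\frac{\dot a}a,\qquad \ell=\frac{Le^{(u-5v)/4}}{1-zu'},\qquad \gamma=ab\,\dot t=\sqrt{b+\ell^2H^2}.
$$

The conservation law is then the Friedmann equation

$$
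\gamma\Big(\varrho-\frac{3M^2H^2}{\tau}\Big)=\frac{E+C}{a^4}.\tag{3.1}
$$

By reparametrization invariance it implies the $z$ equation wherever $\dot z\neq0$. It is a cubic equation for $\gamma$. As $M\to0$ it reduces to the mirage law of [7], whereas the additive equation of [10] diverges in that limit.

The radial mode has a positive kinetic term when $E$ increases with the speed at fixed position. Differentiating (3.1) with respect to $\gamma$, we find that this means

$$
\mathcal K\equiv\tau\varrho-9M^2H^2-6M^2b/\ell^2>0 .\tag{3.2}
$$

We describe the brane by the four constants

$$
\mu=\frac{3M^2}{\tau L^2},\qquad R=|\vec D\times\vec B|,\qquad \Gamma=\frac ER,\qquad
\nu=\frac{e^{\Phi}\vec D^2+k^2e^{-\Phi}\vec B^2}{2kR}\bigg|_{z=1}.
$$

For $R>0$, $\nu$ can take any value $\nu\ge1$. We assume

$$
0\le\mu<\tfrac12,\qquad \nu<\Gamma,\qquad 3\mu\Gamma^2<1+\mu .\tag{3.3}
$$

For every $\mu<\frac12$ these inequalities allow an open set of $(\nu,\Gamma)$. Choose $\gamma_+>\Gamma$ with $c_0\equiv1+\mu-3\mu\gamma_+^2>0$, and take

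$$
R>\mu\gamma_+/(\gamma_+-\Gamma).\tag{3.4}
$$

Error constants may now depend on these parameters, but not on $z$ or $\delta$.

### 3.1 The Expansion Law

At $\delta=0$, equation (3.1) reads $\Psi_0=0$, where

$$
\Psi_0(\gamma,z)=\gamma\big[\varrho_0-\mu(\gamma^2-b)\big]-1-\frac{\Gamma R}z,\qquad \varrho_0=\sqrt{1+\frac{2\nu R}z+\frac{R^2}{z^2}} .\tag{3.5}
$$

We have $1+R/z\le\varrho_0\le1+\nu R/z$, and (3.4) implies $R>\mu$. For $0\le\gamma\le\gamma_+$ it follows that

$$
\partial_\gamma\Psi_0\ge c_0+\frac{R-\mu}z\ge c_0 .
$$

The same bounds and (3.4) give

$$
\Psi_0(\sqrt b,z)\le-\frac{(\Gamma-\nu)R}z<0,\qquad
\Psi_0(\gamma_+,z)\ge\gamma_+(1+\mu-\mu\gamma_+^2)-1\ge c_0(\gamma_+-1).
$$

So there is a unique root $\gamma_0$ in $(\sqrt b,\gamma_+)$, and

$$
X_0(z)\equiv\gamma_0^2-b>0 .
$$

By the implicit function theorem, $\gamma_0$ is a smooth function of $1/z\in[0,1]$, equal to one at $z=\infty$. Expanding (3.5) there gives

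$$
X_0=\frac Az\big(1+O_1(1/z)\big),\qquad A=\frac{2(\Gamma-\nu)R+1}{1-2\mu}.\tag{3.6}
$$

In particular $zX_0$ is bounded above and below by positive constants. For $\mu=0$ and $\nu=1$, for example,

$$
X_0=\Big(\frac{z+\Gamma R}{z+R}\Big)^2-1+\frac1z .
$$

We now turn on $\delta$, and abbreviate $d(z)=|\delta|(|\delta|+1/z)$. The numerator of the middle term in (2.16) has logarithmic derivative $O(\delta^2)$ with respect to $\ln z$. It therefore differs from its horizon value by $O_1(\delta^2z^{1/2})$. This gives $\varrho^2=\varrho_0^2+T/2+O_1(d)$, and hence

$$
\varrho=\varrho_0+\tfrac14T+O_1(d).
$$

By (2.12), $L^2/\ell^2=1+O_1(\delta^2)$. With (2.15), the exact equation (3.1) takes the form

$$
\Psi\equiv\Psi_0(\gamma,z)+\Big(1+\frac\gamma4\Big)T-\frac\delta2+\mathcal R(\gamma,z)=0,\tag{3.7}
$$

where $\mathcal R$ is a cubic polynomial in $\gamma$ with coefficients $O_1(d)$.

For small $\delta$ we have $\mathcal K/\tau=\partial_\gamma\Psi\ge c_0/2$ on $[0,\gamma_+]$, and $\Psi(0,z)<0<\Psi(\gamma_+,z)$. So (3.7) has a unique root $\gamma(z)$ in this interval. It is smooth, and $\gamma-\gamma_0=O(\delta)$. Differentiating (3.7) shows that $z\gamma'=O(|\delta|+1/z)$. Thus $\gamma=1+O_1(|\delta|+1/z)$.

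We can write $\Psi_0(\gamma,z)=(\gamma-\gamma_0)\Sigma$, with

$$
\Sigma=\varrho_0+\mu b-\mu(\gamma^2+\gamma\gamma_0+\gamma_0^2)=1-2\mu+O_1(|\delta|+1/z),\qquad \Sigma\ge c_0 .
$$

Equation (3.7) then gives

$$
\gamma-\gamma_0=\frac{\delta/2-5T/4}{1-2\mu}+O_1(d).
$$

Multiplying by $\gamma+\gamma_0$ and inserting the profile (2.13), we obtain $\ell^2H^2=X_0+\Lambda+O_1(d)$, where

$$
\Lambda=\frac{\delta-\frac52\,\delta/(1-\kappa)}{1-2\mu}=-\frac{\delta\,(3+2\kappa)}{2(1-\kappa)(1-2\mu)} .\tag{3.8}
$$

Let $P>Q$, so that $\delta<0$. Then $\Lambda>0$, and $X_0+\Lambda$ is bounded above and below by multiples of $|\delta|+1/z$. The error is therefore a relative one:

$$
L^2H^2=(X_0+\Lambda)\big(1+O_1(\delta)\big),\qquad 1\le z<\infty .\tag{3.9}
$$

So $H$ is positive and bounded. The brane leaves the past horizon and expands for an infinite proper time, with $\mathcal K>0$ throughout.

In the middle expression of (3.8), the first term comes from the imbalance of the charges and the second from the bulk tachyon. If the tachyon were held at $T=0$, $\Lambda$ would be negative and the expansion would stop. The condensate reverses this sign.

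### 3.2 Inflation, Exit and Late Acceleration

The equation of state parameter is $w=-1-\frac13\,d\ln H^2/d\ln a$. From (3.9), (2.12) and $z\Lambda'=O(\delta^3)$,

$$
w=-1-\frac43\,\frac{zX_0'}{X_0+\Lambda}+O(\delta)\tag{3.10}
$$

at all times. We read off three epochs.

*Inflation.* Put $p=z/R$. Multiplying (3.5) by $p$ gives

$$
\gamma_0\Big[\sqrt{1+2\nu p+p^2}-\mu p\big(\gamma_0^2-1+1/z\big)\Big]=\Gamma+p .
$$

Near $(p,1/z)=(0,0)$ this has a smooth solution equal to $\Gamma$ at the origin, and by uniqueness it is our root. Hence

$$
X_0=\Gamma^2-1+O_1(z/R+1/z),
$$

with a constant independent of $R$. For large $K$ and $K\le z\le R/K$ we get $w=-1+O(1/K)+O(\delta)$. This interval contains $\frac14\ln(R/K^2)+O(\delta^2)$ e-folds.

*Radiation-like era.* Fix $R$ and take a large $K_1>R$. For $K_1\le z\le1/(K_1|\delta|)$, equation (3.6) gives $\Lambda/X_0=O(1/K_1)$ and $w=\frac13+O(1/K_1)+O(\delta)$. Inflation has ended. This interval contains $-\frac14\ln(K_1^2|\delta|)+O(\delta^2)$ e-folds.

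*Late acceleration.* For all $z\ge K_1/|\delta|$ we have $X_0/\Lambda=O(1/K_1)$ and $w=-1+O(1/K_1)+O(\delta)$. As $z\to\infty$, (2.11) and (2.5) give $\varrho\to k(T_0)$, $\ell\to L$ and $C/a^4\to\sqrt{P/Q}$. So $H$ tends to a constant $H_\infty$ with

$$
\sqrt{1+L^2H_\infty^2}\,\big[k(T_0)-\mu L^2H_\infty^2\big]=\sqrt{P/Q}.
$$

We choose $K$, then $R$, then $K_1$, and $\delta$ last. This proves our main statement.

**Result 3.** *Fix $0<\kappa_h<1$ and parameters obeying (3.3). Let a number $\mathcal N$ and a tolerance $\zeta>0$ be given. For every large enough $R$, and then for every small enough $\ln(P/Q)>0$, the brane has a solution which expands for ever, has $\mathcal K>0$ and obeys (3.9). It passes in order through:*

1. *at least $\mathcal N$ e-folds of inflation, with $|w+1|<\zeta$ and $|L^2H^2-(\Gamma^2-1)|<\zeta$;*
2. *at least $\mathcal N$ e-folds of deceleration, with $|w-\frac13|<\zeta$;*
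3. *a final epoch of infinite duration, with $|w+1|<\zeta$ and $L^2H^2<\zeta$.*

*The Hubble rate tends to a limit given by*

$$
L^2H_\infty^2=\frac{3\ln(P/Q)}{2\,(1-6M^2/\tau L^2)}+O(\delta^2).\tag{3.11}
$$

The threshold $\mu=\frac12$, that is $6M^2=\tau L^2$, is sharp. On any trajectory that reaches $z=\infty$, (3.2) gives $\limsup\mathcal K\le\tau\,(k(T_0)-2\mu)$. For $\mu>\frac12$ and small $\delta$ this is negative, and the radial mode is a ghost.

The three epochs are also present in the string frame. The scale factor and the proper time element are multiplied by $e^{\Phi/4}$, and by (2.12) this changes $w$ only by $O(\delta^2)$.

## 4 Conclusions and Discussion

We have constructed Type-0 black D3-branes with unequal charges, in which the bulk tachyon and the dilaton run from a regular horizon to a weakly coupled $AdS_5\times S^5$ region. On these backgrounds the sequence of inflation, exit and late acceleration proposed in [10] follows from the brane action, in an expanding universe. The durations of the epochs and their Hubble rates are given by explicit formulas.

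The physical roles differ from those suggested in [10]. The bulk tachyon produces the late acceleration, whose scale is small because the charges are nearly equal. The early inflation and its end come from the world-volume gauge field. Without that field, and at $M=\delta=0$, equation (3.1) gives $X_0=(2E+1)/z+E^2/z^2$. This falls at least as fast as radiation wherever it is positive, so it has no inflationary plateau.

Our statements concern the two-derivative action (2.1) and the probe limit. The squared curvature radius is $8\kappa\alpha'$, so $\alpha'$ corrections are not parametrically small. Arguments that they leave the self-dual background intact were given in [5], and we have not extended them to $P\ne Q$. By (2.13), all three epochs begin while $\kappa$ is still close to $\kappa_h$. It decreases appreciably only after a number of e-folds of order $\delta^{-2}$.

The probe limit is the limit of a large number $N$ of background branes at fixed $\kappa_h$. As an order-of-magnitude estimate, neglecting backreaction at finite $N$ requires $\Gamma R\ll N$ and $|\delta|N\gg1$. Inflation then lasts at most about $\frac14\ln N$ e-folds. A limitation of the same kind was found in [14].

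Finally, we have shown that the tachyon mass squared and the kinetic term of the homogeneous radial mode are positive. This does not prove stability against all perturbations. The crossed fields single out a direction on the brane, which leaves the induced metric isotropic but affects open string fluctuations. The spectrum of these fluctuations and the reheating of the brane remain to be studied.
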